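\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[a4paper,margin=3.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newtheorem{theo}[conj]{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prob}{\operatorname{Prob}}

\title[Rational points on almost all quadratic twists]
{Height of rational points on almost all quadratic twists of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G05, 11G50, 11D45, 11R45}

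\begin{document}

\begin{abstract}
Given an elliptic curve over $\Q$, we show that for almost every squarefree $d$, the non-torsion rational points on its twist by $d$ have canonical height greater than $(\log d)^{1.868}$. In logarithmic density, the exponent can be raised to $2-\varepsilon$. The proof uses the recently established zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The lowest point on a quadratic twist}

Fix integers $A$ and $B$ with $4A^3+27B^2 \neq 0$, and write $E$ for the elliptic curve $y^2=x^3+Ax+B$. Its twist $E_d$ by a squarefree integer $d \geq 1$ is given by
\begin{equation*}
dy^2=x^3+Ax+B.
\end{equation*}
Following Le Boudec \cite{LB1}, we let $\log \eta_d(A,B)$ be the least canonical height of a point of infinite order in $E_d(\Q)$, and we put $\eta_d(A,B)=\infty$ when there is no such point. For a twist of rank one, $\log \eta_d(A,B)$ is the regulator, up to normalization. We write $\mathcal{S}(X)$ for the set of squarefree integers in $[1,X]$. The words \emph{almost every} always refer to natural density.

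The bound $\eta_d(A,B) \gg d^{1/8}$ holds for all $d$ and cannot be improved \cite[Section 2.2]{LB1}. The typical size is expected to be far larger.

\begin{conj}[Le Boudec]
\label{Conjecture}
For each $\varepsilon>0$, the inequality $\log \eta_d(A,B) > d^{1/2-\varepsilon}$ holds for almost every squarefree $d \geq 1$.
\end{conj}

\subsection{Earlier work and the analogy with real quadratic fields}

It is proved in \cite{LB1} that almost every squarefree $d$ satisfies
\begin{equation}
\label{Old}
\eta_d(A,B) > d^{1/4-\varepsilon} \qquad \text{and} \qquad \eta_d(-1,0) > d^{5/8-\varepsilon}.
\end{equation}
Le Boudec \cite{LB2} later showed that $d^{0.845} < \eta_d(-1,0) < \infty$ for a positive proportion of $d$, and Petit \cite{Petit} counted asymptotically the twists with $\eta_d(A,B) \leq d^{1/8+\alpha}$ for $0<\alpha<1/120$. All these results concern points of height at most $\log d$.

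Conjecture \ref{Conjecture} is modelled on the prediction that the fundamental solution $\varepsilon_D$ of the Pell equation usually satisfies $\log \varepsilon_D > D^{1/2-\varepsilon}$. Hooley \cite{Hooley}, Fouvry and Jouve \cite{FJ}, and Reuss \cite{Reuss} obtained $\varepsilon_D > D^{c-\varepsilon}$ for almost every $D$, with $c=3/2$, $7/4$ and $3$ respectively. Diao \cite{Diao} has now reached $\log \varepsilon_D > (\log D)^{3/2-\varepsilon}$. That proof exploits the fact that solutions of the Pell equation give rational points extremely close to a fixed curve, a feature which rational points on $E_d$ do not seem to share.

\subsection{Results towards Conjecture \ref{Conjecture}}

We set
\begin{equation*}
\vartheta = 1+\log 2+\frac{(1-\log 2)\log 2}{3\log(3/2)} = 1.868003\ldots
\end{equation*}
Our first result replaces both exponents in \eqref{Old} by $(\log d)^{0.868}$, for every curve $E$.

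\begin{theorem}
\label{Theorem natural}
Let $A,B \in \Z$ satisfy $4A^3+27B^2 \neq 0$, and let $0<\varepsilon<1$. Then
\begin{equation*}
\log \eta_d(A,B) > (\log d)^{\vartheta-\varepsilon}
\end{equation*}
for almost every squarefree $d \geq 1$. More precisely, the number of exceptions in $\mathcal{S}(X)$ is $O(X(\log X)^{-\varepsilon^2/50})$.
\end{theorem}

In logarithmic density we can go further.

\begin{theorem}
\label{Theorem logarithmic}
Let $A,B \in \Z$ satisfy $4A^3+27B^2 \neq 0$, and let $0<\varepsilon<1$. Then
\begin{equation*}
\log \eta_d(A,B) > (\log d)^{2-\varepsilon}
\end{equation*}
for all squarefree $d \geq 1$ outside a set of logarithmic density zero. More precisely, the sum of $1/d$ over the exceptions in $\mathcal{S}(X)$ is $O((\log X)^{1-\varepsilon^2/250})$.
\end{theorem}

Negative twists are covered by changing $B$ into $-B$. According to \cite{Goldfeld}, half of the twists by squarefree integers of either sign have rank one, so both theorems bear on almost all twists of rank one. We make no use of this fact. Conjecture \ref{Conjecture} remains open, and so does the weaker assertion that $\log \eta_d(A,B)$ usually exceeds every power of $\log d$.

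The proofs depend on one recent theorem, which we take from the preprint literature. A zero-free half-plane was found in \cite{QRH} for Dirichlet $L$-functions and for Hecke $L$-functions over $\Q(\sqrt{-3})$. It was extended to all number fields by Cureton and Thorner \cite{CT} and by Liu \cite{Liu}. We use the constant of \cite{CT}, but any absolute constant less than $1$ would do.

\begin{theo}
\label{Theorem QRH}
For every number field $K$, the Dedekind zeta function $\zeta_K(s)$ has no zero with $\operatorname{Re} s > 31/32$.
\end{theo}

Our method compares points lying on many twists $E_{aq}$. Here $q$ is a large prime, and $a$ runs over a set of $n$ integers which are built from few primes and are all divisible by a large prime $p_0$. The quadratic characters attached to these integers satisfy many linear congruences modulo a large power $2^k$. As a result, dividing our $n$ points by $2^k$ produces a field of degree only $e^{o(n)}$. The division lowers heights by a factor $4^k$, yet the resulting points of $E^n$ occupy few residue classes above $p_0$.

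If the original heights are somewhat less than $4^k \log p_0$, a determinant argument then shows that, as $q$ varies, the Frobenius element at a small prime has few possible actions on the division points. Reciprocity converts this into a Chebotarev condition on $q$, and Theorem \ref{Theorem QRH} shows that very few primes satisfy it.

The argument needs $n$ to be a little less than $\log X$. By letting $a$ vary through all the divisors of an integer, up to a fixed factor, one can make $4^k$ almost as large as $n$. This gives Theorem \ref{Theorem logarithmic}. For Theorem \ref{Theorem natural} the integers $a$ must have comparable sizes, which accounts for the smaller exponent.

Several ingredients have well-known precedents. Congruences modulo powers of $2$ between the twists trivialized by a multiquadratic field are central in the works of Tian \cite{Tian} and Smith \cite{Smith}, and we borrow from the latter the partition of the integers into boxes. Silverman \cite{Silverman1} used ramification to bound heights on twists from below. Lemma \ref{Lemma determinant} is a form of the determinant method of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB}, which was combined with descent by Ellenberg and Venkatesh \cite{EV} and by Heath-Brown and Testa \cite{HBT}. The joint use of global duality and the Chebotarev theorem is familiar from the study of Selmer groups of twists, as in \cite{MR}.

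\section{Preliminaries}

Implied constants may depend on $A$, $B$ and $\varepsilon$. We assume that $X$ is large in terms of these quantities, and we put
\begin{equation*}
L=\log\log X, \qquad \Delta=2|4A^3+27B^2|.
\end{equation*}
The number of prime factors of $d$ is $\omega(d)$, and $G_K$ is the absolute Galois group of a field $K$. For each prime $p$ we fix a place $v_p$ of $\overline{\Q}$ above $p$, a Frobenius element $\phi_p \in G_{\Q}$ at $v_p$, and an element $\sigma_p$ of the inertia group at $v_p$ which topologically generates its tame quotient. Conditions on ramification concern finite places only.

\subsection{Descent arguments}

Let $\chi_d(g)=g(\sqrt{d})/\sqrt{d}$ for $g \in G_{\Q}$. Through $(x,y) \mapsto (x,y\sqrt{d})$ we identify
\begin{equation*}
E_d(\Q)=\{P \in E(\overline{\Q}) : gP=\chi_d(g)P \text{ for all } g \in G_{\Q}\}.
\end{equation*}
The canonical height on $E_d$ then becomes the canonical height $\hat{h}$ on $E$.

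For $p \nmid \Delta$, reduction at $v_p$ is injective on $E[2^{\infty}]$, and the inertia group does not change the reduction of a point. Hence, if $2^{\nu}Q \in E_d(\Q)$, the field $\Q(E[2^{\nu}],\sqrt{d},Q)$ is unramified at the primes not dividing $d\Delta$ (see \cite[VII.3 and VIII.1]{Silverman2}).

Let $T_2E$ be the $2$-adic Tate module, and let $\mathcal{O}$ be the $\Z_2$-subalgebra of $\End(T_2E)$ generated by the images of the squares $g^2$, $g \in G_{\Q}$.

\begin{lemma}
\label{Lemma F}
There is a field $F=\Q(E[2^j])$, with $j \geq 1$, such that $G_F$ acts on $T_2E$ through $1+4\mathcal{O}$. Given a finite set $T$ of primes containing those dividing $\Delta$, let $\mathcal{G}_T$ be the Galois group over $\Q$ of the maximal pro-$2$ extension of $F$ unramified outside $T$. Then $\mathcal{G}_T$ is topologically generated by $O(\#T)$ elements.
\end{lemma}

\begin{proof}
The compositum $F_0$ of the quadratic subfields of $\Q(E[2^{\infty}])$ is ramified at finitely many primes, so it is a number field. The image of $G_{F_0}$ in $\Aut(T_2E)$ is topologically generated by the images of the squares, and therefore lies in $\mathcal{O}$. It suffices to take $j$ so large that $F \supset F_0$ and $\mathcal{O} \cap 2^j\End(T_2E) \subset 4\mathcal{O}$.

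By the Burnside basis theorem and Kummer theory, the number of generators of the subgroup of $\mathcal{G}_T$ fixing $F$ is at most the dimension of the group of classes in $F^{\times}/F^{\times 2}$ with even valuation outside $T$. This is $O(\#T)$, by the unit theorem and the finiteness of the class group. The subgroup has index $O(1)$, so the lemma follows.
\end{proof}

The field $F$ is fixed from now on. The next lemma is the reciprocity law that we need. For a finite $\F_2[G_{\Q}]$-module $W$, we write $W^{\ast}=\Hom(W,\F_2)$.

\begin{lemma}
\label{Lemma duality}
Let $T$ and $\Lambda$ be disjoint finite sets of primes with $2 \in T$, and let $W$ be a finite $\F_2[G_{\Q}]$-module unramified outside $T$. For $\ell \in \Lambda$, let $W_{\ell}$ be a subspace of $W$ containing $(\phi_{\ell}-1)W$. There is a subspace $U \subset H^1(\Q,W^{\ast})$ of classes unramified outside $T \cup \Lambda$, with
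\begin{equation*}
\dim U \geq \sum_{\ell \in \Lambda} \dim (W/W_{\ell})-(3\#T+4)\dim W,
\end{equation*}
which has the following property. Let $q,q' \notin T \cup \Lambda$ be distinct primes, and let $z : G_{\Q} \to W$ be a cocycle unramified outside $T \cup \{q,q'\}$ such that $z(\phi_{\ell}) \in W_{\ell}$ for all $\ell \in \Lambda$. Then every cocycle $w$ with class in $U$ satisfies
\begin{equation*}
w(\phi_q)(z(\sigma_q))=w(\phi_{q'})(z(\sigma_{q'})).
\end{equation*}
\end{lemma}

\begin{proof}
We use the following facts from \cite[Chapters VII and VIII]{NSW}. The local pairings $\langle \cdot,\cdot \rangle_v$ between $H^1(\Q_v,W)$ and $H^1(\Q_v,W^{\ast})$ are perfect, and their sum over $v$ vanishes on global classes. We have $\dim H^1(\Q_v,W) \leq 3\dim W$ for all $v$. For $p \notin T$, the two unramified subgroups are exact annihilators of each other. Evaluation at $\phi_p$ identifies the first of them with $W/(\phi_p-1)W$, which has the same dimension as $H^0(\Q_p,W)$.

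Define $\mathcal{L}_v \subset H^1(\Q_v,W)$ to be the whole group if $v \in T \cup \{\infty\}$, the group of unramified classes whose value at $\phi_{\ell}$ lies in $W_{\ell}$ if $v=\ell \in \Lambda$, and the unramified subgroup otherwise. Let $S \subset H^1(\Q,W)$ be the Selmer group defined by the $\mathcal{L}_v$, and let $U \subset H^1(\Q,W^{\ast})$ be the one defined by their annihilators. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} reads
\begin{equation*}
\frac{\#U}{\#S}=\frac{\#H^0(\Q,W^{\ast})}{\#H^0(\Q,W)}\prod_v \frac{\#H^0(\Q_v,W)}{\#\mathcal{L}_v},
\end{equation*}
and gives the stated bound for $\dim U$.

For $z$ and $w$ as in the statement, the local pairings vanish away from $q$ and $q'$, so $\langle z,w \rangle_q=\langle z,w \rangle_{q'}$. The restriction of $z$ to the inertia group at $v_q$ is a Frobenius-equivariant homomorphism, and it factors through the unique quotient of order $2$. Thus $1 \mapsto z(\sigma_q)$ defines a map of $G_{\Q_q}$-modules $\iota : \F_2 \to W$, and $z-\iota \circ \chi_q$ is unramified, where $\chi_q$ is written additively. It follows that $\langle z,w \rangle_q$ is the Hilbert pairing of the ramified character $\chi_q$ with the unramified character $g \mapsto w(g)(z(\sigma_q))$. This is $w(\phi_q)(z(\sigma_q))$. The same computation applies at $q'$.
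\end{proof}

\subsection{Heights}

The following lemma shows that points of $E^n$ cannot all be low if they are separated modulo a prime $\ell$ and crowded together modulo a large prime $p$.

\begin{lemma}
\label{Lemma determinant}
Let $n,\tau \geq 1$, $i \geq 0$ and $D \geq 3$ be integers, let $\beta \geq 0$, and let $\ell$ and $p$ be primes not dividing $\Delta$. Let $K$ be a number field and let $\Sigma \subset E(K)^n$ be a set of $m \geq 1$ points $R=(R_a)_{1 \leq a \leq n}$. Assume the following.
\begin{itemize}
\item[(i)] At some place above $\ell$, the points of $\Sigma$ have distinct reductions and, for each $a$, the points $2^iR_a$, $R \in \Sigma$, have at most $D+1$ reductions.
\item[(ii)] At each place above $p$, the ramification index is at most $2$ and the points of $\Sigma$ have at most $m/(2(n+1)^{\tau})$ reductions.
\item[(iii)] We have $\hat{h}(2^iR_a) \leq \beta$ for all $R \in \Sigma$ and all $a$.
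\end{itemize}
Then
\begin{equation*}
\tau \log p \ll nD(\beta+i+1)+\log m.
\end{equation*}
\end{lemma}

\begin{proof}
We map $E^n$ to $(\mathbb{P}^2)^{n(i+1)}$ by $R \mapsto (2^jR_a)_{a,j}$, where $0 \leq j \leq i$, and we consider forms of degree $D$ in each factor.

We first work over $\overline{\F}_{\ell}$, at the place given by (i). Fix $R \in \Sigma$. On the factor $(a,i)$, choose a form of degree $D$ which is non-zero at $2^iR_a$ and vanishes at the other reductions mentioned in (i). On the factor $(a,j)$ with $j<i$, choose one which is non-zero at $2^jR_a$ and vanishes at its three translates by points of order $2$. If the product of these forms is non-zero at $R' \in \Sigma$, then descending induction on $j$ shows that $2^jR'_a$ and $2^jR_a$ have the same reduction for all $a$ and $j$. Hence $R'=R$. The matrix of values of all monomials at the points of $\Sigma$ therefore has rank $m$ over $\overline{\F}_{\ell}$, and so also over $K$.

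Choose homogeneous coordinates $\mathbf{x}_{R,a,j} \in K^3$ for the points $2^jR_a$, and let $\delta$ be a non-zero $m \times m$ minor of this matrix. For each place $v$ of $K$, let $|\cdot|_v$ extend one of the usual absolute values of $\Q$, let $\|\cdot\|_v$ be the associated maximum norm, and put
\begin{equation*}
\delta_v=|\delta|_v \prod_{R,a,j}\|\mathbf{x}_{R,a,j}\|_v^{-D}.
\end{equation*}
This number is unchanged when the coordinates are rescaled by elements of $K_v^{\times}$. We have $\delta_v \leq m^m$ at the infinite places and $\delta_v \leq 1$ at the finite ones.

Let $v$ lie above $p$, and let $\mathfrak{o}$ be the ring of integers of $K_v$, with maximal ideal $\mathfrak{m}$. In each residue class met by $\Sigma$, pick a point $R^0 \in \Sigma$. For $R$ in this class, $R_a-R_a^0$ is a point of the formal group, with parameter $z_a \in \mathfrak{m}$ say. Since $E$ has good reduction at $v$, the point $2^jR_a$ has homogeneous coordinates given by three series in $\mathfrak{o}[[z_a]]$ which depend only on the class, on $a$ and on $j$, and one of which is $1$. With these coordinates, the row of our minor indexed by $R$ is a vector-valued power series in $z_1,\dots,z_n$.

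There are at most $(n+1)^{\tau}$ monomials of degree less than $\tau$ in $n$ variables. Truncating the series and using (ii), we write our matrix as the sum of a matrix over $\mathfrak{o}$ of rank at most $m/2$ and a matrix with entries in $\mathfrak{m}^{\tau}$. When the determinant is expanded by multilinearity, each non-zero term takes at least $m/2$ rows from the second matrix. Elements of $\mathfrak{m}$ have absolute value at most $p^{-1/2}$, so $\delta_v \leq p^{-\tau m/4}$.

Let $h$ be the absolute logarithmic height on $\mathbb{P}^2$. The product formula now yields
\begin{equation*}
\frac{\tau m}{4}\log p \leq m\log m+D\sum_{R,a,j}h(2^jR_a).
\end{equation*}
On $E(\overline{\Q})$ we have $h=3\hat{h}+O(1)$, so (iii) gives $\sum_j h(2^jR_a) \leq 4\beta+O(i+1)$. The lemma follows on dividing by $m$.
\end{proof}

\subsection{Prime numbers}

Theorem \ref{Theorem QRH} enters only through the following upper bound. Chebotarev asymptotics under a zero-free half-plane are given by Frei, Sofos and Widmer \cite{FSW}, but what we need has a short proof. We write $D_K$ for the absolute value of the discriminant of a number field $K$.

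\begin{lemma}
\label{Lemma Chebotarev}
Let $M/\Q$ be a finite Galois extension with group $G$, all of whose elements have order at most $e$, and let $C \subset G$ be stable under conjugation. If $(\log 3D_M)^{64} \leq Y \leq X$, then
\begin{equation*}
\sum_{\substack{Y<q \leq X \\ q \nmid D_M, \ \phi_q \in C}}\frac1{q} \ll eL\frac{\#C}{\#G},
\end{equation*}
where $q$ runs over primes and the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $K \subset M$ and $s=63/64+iy$. Recall that $[K:\Q] \ll \log 3D_K$, and put $\mathcal{R}=\log(3D_K)\log(|y|+2)$. By \cite[Lemmas 5.4 and 5.6]{LO}, there are $O(\mathcal{R})$ non-trivial zeros $\rho$ of $\zeta_K$ with $|\operatorname{Im}\rho-y| \leq 1$, and $\zeta_K'(s)/\zeta_K(s)$ differs by $O(\mathcal{R})$ from the sum of $1/(s-\rho)$ over these zeros. Theorem \ref{Theorem QRH} therefore gives $\zeta_K'(s)/\zeta_K(s) \ll \mathcal{R}$. By Mellin inversion and a shift of the contour to the line $\operatorname{Re} s=63/64$, we get
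\begin{equation*}
\sum_{\mathfrak{p}}\sum_{j \geq 1}(\log N\mathfrak{p})\exp(-N\mathfrak{p}^j/x)=x+O(x^{63/64}\log 3D_K).
\end{equation*}
As $D_K \leq D_M$, we deduce that $\sum_{N\mathfrak{p} \leq x}\log N\mathfrak{p} \ll x$ for $x \geq Y$. Partial summation then gives $\sum_{Y<N\mathfrak{p} \leq X}1/N\mathfrak{p} \ll L$.

Now let $g \in C$ have conjugacy class $C_g$, and let $K$ be the fixed field of $g$. If $q \nmid D_M$ and $\phi_q \in C_g$, the primes of $K$ of norm $q$ correspond to the fixed points of $g$ on $G/\langle g \rangle$. The centralizer of $g$ provides at least $\#G/(e\#C_g)$ of them. These $q$ thus contribute $O(eL\#C_g/\#G)$, and it remains to sum over the classes contained in $C$.
\end{proof}

We shall also use three standard inequalities. Let $\mathcal{P}$ be a set of primes up to $X$, and let $\omega_{\mathcal{P}}(d)$ count the prime factors of $d$ in $\mathcal{P}$. By \cite[Theorem 01]{HT}, we have for $0<z \leq 2$
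\begin{equation}
\label{Rankin}
\sum_{d \in \mathcal{S}(X)}z^{\omega_{\mathcal{P}}(d)} \ll X\exp\Big((z-1)\sum_{p \in \mathcal{P}}\frac1{p}\Big).
\end{equation}
Next, let $S$ be a sum of $w$ independent random variables with values in $\{0,1\}$, and let $\mu$ be its mean. For $0 \leq x \leq \mu$, the inequalities of Hoeffding and Chernoff state that
\begin{equation}
\label{Hoeffding}
\Prob(S \leq \mu-x) \leq e^{-2x^2/w}, \qquad \Prob(|S-\mu| \geq x) \leq 2e^{-x^2/(3\mu)}.
\end{equation}

Finally, let $t=\lfloor L^3 \rfloor$, and let $\Lambda_0$ consist of the $t$ smallest primes which do not divide $\Delta$ and split completely in $F$. Since $F$ is fixed, these primes are $O(L^3\log L)$. We call an integer \emph{admissible} if it is a non-zero square modulo at least $t/4$ primes of $\Lambda_0$.

\begin{lemma}
\label{Lemma admissible}
The number of integers in $[1,X]$ which are not admissible is $O(X/\log X)$, and the sum of their reciprocals is $O(L^4)$.
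\end{lemma}

\begin{proof}
Let $\Pi$ be the product of the primes of $\Lambda_0$, so that $\log \Pi \ll L^4$. At least a third of the residues modulo an odd prime are non-zero squares. By the Chinese remainder theorem and \eqref{Hoeffding}, at most $e^{-t/72}\Pi$ of any $\Pi$ consecutive integers fail to be admissible. Both assertions follow.
\end{proof}

\section{Twists built from few primes}

\subsection{The key estimate}

Let $\mathcal{B}$ be a finite non-empty set of squarefree integers and let $k \geq 1$ be an integer. We define $r_k(\mathcal{B})$ as the rank of the group of functions $\mathcal{B} \to \Z$ generated by the indicator functions $a \mapsto \mathbf{1}_{e \mid a}$, where $e$ runs over the squarefree integers with $\omega(e)<k$. Taking $e=1$ shows that $r_k(\mathcal{B}) \geq 1$. Both theorems will be deduced from the following statement.

\begin{proposition}
\label{Proposition}
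Let $\exp((\log X)^{1/2}) \leq Y \leq X$ and $k \geq 1$. Let $b$ be a product of at most $6L$ distinct primes up to $X$, one of which, say $p_0$, exceeds $Y$. Let $\mathcal{B}$ be a non-empty set of at most $L^{-4}\log Y$ positive divisors of $b$, all divisible by $p_0$. Let $\mathcal{E}$ be a set of admissible squarefree integers $d$ satisfying
\begin{equation}
\label{Small height}
\log \eta_d(A,B) \leq 4^kL^{-5}\log Y.
\end{equation}
Then the sum of $1/q$ over the primes $q \in (Y,X]$ such that $q \nmid b$ and
\begin{equation}
\label{Many}
\#\{a \in \mathcal{B} : aq \in \mathcal{E}\} \geq L^4r_k(\mathcal{B})
\end{equation}
is at most $(\log X)^{-3}$.
\end{proposition}

The proof occupies the rest of this section. Put $r=r_k(\mathcal{B})$ and $n=\lceil L^3r \rceil$. We may assume that \eqref{Many} holds for some $q$. Then
\begin{equation}
\label{Size n}
L^3 \leq n \leq L^{-4}\log Y.
\end{equation}
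We also have $k \leq \omega(b)$, since otherwise $r$ would equal $\#\mathcal{B}$.

If $q$ satisfies \eqref{Many}, the set counted there has a subset $\mathcal{A}$ of $n$ elements on which $\gcd(a,\Delta)$ is constant. There are at most $e^{nL}$ possibilities for $\mathcal{A}$. We fix one of them, and we let $\mathcal{Q}_0$ be the set of primes $q \in (Y,X]$ such that $q \nmid b$ and $aq \in \mathcal{E}$ for all $a \in \mathcal{A}$. It is enough to prove that
\begin{equation}
\label{Goal}
\sum_{q \in \mathcal{Q}_0}\frac1{q} \leq 2^{-nt/9}.
\end{equation}
We let $T$ be the set of primes dividing $b\Delta$, and we put $\Lambda=\Lambda_0 \setminus T$. Note that $\#T \ll L$ and that $\mathcal{Q}_0$ does not meet $T \cup \Lambda$.

\subsection{Galois action on division points}

We set
\begin{equation*}
\nu=\omega(b)+4, \qquad N=2^{\nu}, \qquad i=\nu-k.
\end{equation*}
Let $d=aq$ with $a \in \mathcal{A}$ and $q \in \mathcal{Q}_0$. Choose a non-torsion point $P_d \in E_d(\Q)$ of least height and a point $P'_d \in E(\overline{\Q})$ with $NP'_d=P_d$, and put
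\begin{equation*}
Q_d=P'_d-\sigma_{p_0}P'_d.
\end{equation*}
Then $Q_d$ reduces to zero at $v_{p_0}$, and $NQ_d=2P_d$ because $p_0 \mid d$. The point $Q_d+\sigma_{p_0}Q_d$ lies in $E[N]$ and also reduces to zero, so $\sigma_{p_0}Q_d=-Q_d$.

Let $V=E[N]^{\mathcal{A}}$, and consider the group
\begin{equation*}
\mathfrak{G}=V \rtimes \big(\{\pm 1\}^{\mathcal{A}} \times \Aut(E[N])\big).
\end{equation*}
An element $(c,\psi,\gamma)$ acts on $V$ by $(x_a)_a \mapsto (c_a+\psi_a\gamma x_a)_a$. We call $c$ its translation part and $(\psi,\gamma)$ its linear part. We have $\log\#\mathfrak{G} \ll nL$. For $q \in \mathcal{Q}_0$ and $g \in G_{\Q}$, put
\begin{equation*}
\mathbf{Q}_q=(Q_{aq})_{a \in \mathcal{A}}, \qquad \psi_q(g)=(\chi_{aq}(g))_{a \in \mathcal{A}}, \qquad c_q(g)=\psi_q(g)g\mathbf{Q}_q-\mathbf{Q}_q \in V.
\end{equation*}
Then $\rho_q(g)=(c_q(g),\psi_q(g),g|_{E[N]})$ defines a homomorphism $\rho_q : G_{\Q} \to \mathfrak{G}$, and
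\begin{equation}
\label{Action}
\psi_q(g)g(\mathbf{Q}_q+x)=\mathbf{Q}_q+\rho_q(g)(x) \qquad (x \in V).
\end{equation}
The image of $G_F$ is a $2$-group, so $\rho_q$ factors through $\mathcal{G}_{T \cup \{q\}}$. For the same reason, the image of the inertia group at $v_p$ is generated by $\rho_q(\sigma_p)$ whenever $p \nmid \Delta$. We have $\rho_q(\sigma_{p_0})=(0,-1,1)$, and $\rho_q(\sigma_q)$ also has linear part $(-1,1)$. Both elements have order $2$.

We define the \emph{type} of $q$ to be the following collection of data:
\begin{itemize}
\item the group $\Gamma=\rho_q(G_{\Q})$ and its element $\sigma=\rho_q(\sigma_q)$;
\item the homomorphism $\overline{\rho} : G_{\Q} \to \Gamma/I$ induced by $\rho_q$, where $I$ is the subgroup generated by the conjugates of $\sigma$ in $\Gamma$;
\item the signs $\chi_q(\phi_{\ell})$ for $\ell \in \Lambda$.
\end{itemize}
The homomorphism $\overline{\rho}$ is unramified at $q$, so it factors through $\mathcal{G}_T$. By Lemma \ref{Lemma F}, each of $\Gamma$ and $\overline{\rho}$ is determined by $O(L)$ elements of $\mathfrak{G}$. Hence
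\begin{equation}
\label{Types}
\text{the number of types is at most } \exp(O(nL^2)).
\end{equation}

We now fix a type which occurs, and we let $\mathcal{Q} \subset \mathcal{Q}_0$ be the set of primes of this type. We put $H=\Gamma \cap V$ and $H'=I \cap V$. These are normal subgroups of $\Gamma$, on which conjugation acts through linear parts. Counting the possible linear parts, we find that
\begin{equation}
\label{Index}
\#\Gamma \leq 2^{\omega(b)+1}N^4\#H \leq e^{O(L)}\#H.
\end{equation}

\begin{lemma}
\label{Lemma structure}
The following assertions hold.
\begin{itemize}
\item[(a)] The group $H$ is stable under the diagonal action of $\mathcal{O}$ on $V$, and $2H \subset H'$.
\item[(b)] The quotient $W=I/2H'$ is an $\F_2$-vector space of dimension at most $2n+1$, in which $H'/2H'$ is a hyperplane.
\item[(c)] For each $a \in \mathcal{A}$, the group $H'$ contains a non-zero vector supported at the coordinate $a$.
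\item[(d)] There is a subgroup $\mathcal{M} \subset V$, of order $\exp(O(n/L))$, which contains $2^ic$ for every translation part $c$ of an element of $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q \in \mathcal{Q}$. Conjugation by $\rho_q(g^2)$ acts on $H$ as $g^2$, and the commutator of $x \in H$ with $\sigma$ is $2x$. This proves (a).

All conjugates of $\sigma$ have linear part $(-1,1)$, so $I=H' \rtimes \langle \sigma \rangle$, with $\sigma$ acting by $-1$. Since $H' \subset V$ is generated by $2n$ elements, we obtain (b).

The commutator of $\rho_q(g)$ with $\rho_q(\sigma_{p_0})$ is $2c_q(g)$. Hence $2c_q(g) \in H$ and $4c_q(g) \in H'$. For $p \mid b$ with $p \nmid \Delta$, conjugation by $\rho_q(\sigma_p)$ is the operator $s_p$ which changes the signs of the coordinates indexed by multiples of $p$. These primes distinguish the elements of $\mathcal{A}$. So, for suitable signs, $\prod_p(1 \pm s_p)$ is the projection onto the coordinate $a$, multiplied by a divisor of $2^{\omega(b)}$. It follows that $H'$ contains the projection of $2^{\omega(b)+2}c_q(g)$ onto this coordinate. If this projection vanished for every $g$, then $2^{\omega(b)+2}Q_{aq}$ would be a point of $E_{aq}(\Q)$ of height $\hat{h}(P_{aq})/4$. This contradicts the choice of $P_{aq}$, and (c) follows.

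For (d), we start from the identity
\begin{equation*}
\chi_a(g)=\prod_{p \mid b}\big(1+(\chi_p(g)-1)\mathbf{1}_{p \mid a}\big)=\sum_{e \mid b}\mathbf{1}_{e \mid a}\prod_{p \mid e}(\chi_p(g)-1).
\end{equation*}
The terms with $\omega(e) \geq k$ vanish modulo $2^k$. So there are $r$ functions $\mathcal{A} \to \Z$ such that every $\psi_q(g)$ is congruent modulo $2^k$ to an integral combination of them. Consequently, the linear parts of the elements of $\Gamma$ act on $2^iV=E[2^k]^{\mathcal{A}}$ through an additive group of endomorphisms with $4r$ generators.

Let $c_1,\dots,c_s$ be the translation parts of a set of $s \ll L$ generators of $\Gamma$. Every translation part in $\Gamma$ is a sum of images of the $c_j$ under linear parts. After multiplication by $2^i$, they therefore all lie in a group $\mathcal{M}$ generated by $4rs$ elements killed by $2^k$. Thus $\log\#\mathcal{M} \ll krs \ll L^2r \leq n/L$.
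\end{proof}

For $\ell \in \Lambda$ and $q,q' \in \mathcal{Q}$, we write $q \sim_{\ell} q'$ if $\rho_q(\phi_{\ell})$ and $\rho_{q'}(\phi_{\ell})$ are conjugate under $H$. This is an equivalence relation. By the definition of a type, the linear part of $\rho_q(\phi_{\ell})$ is the same for all $q \in \mathcal{Q}$.

\subsection{Low points give few Frobenius classes}

The next lemma is the only place where \eqref{Small height} is needed in full.

\begin{lemma}
\label{Lemma few}
For each $\ell \in \Lambda$, the relation $\sim_{\ell}$ has at most $2^{n/8}$ classes.
\end{lemma}

\begin{proof}
Suppose not, and take $\lfloor 2^{n/8} \rfloor+1$ inequivalent primes. By Lemma \ref{Lemma structure}(d), they include a set $\mathcal{Q}'$ of at least $2^{n/8}/\#\mathcal{M}$ primes on which $2^ic_q(\phi_{\ell})$ is constant. Since $2^iH \subset \mathcal{M}$, the group $H_0=\{x \in H : 2^ix=0\}$ has order at least $\#H/\#\mathcal{M}$. We shall apply Lemma \ref{Lemma determinant} to
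\begin{equation*}
\Sigma=\{\mathbf{Q}_q+x : q \in \mathcal{Q}', \ x \in H_0\},
\end{equation*}
with $p=p_0$, $D=3\ell$ and $\tau=\lfloor n/(20L) \rfloor$. For $K$ we take the compositum of the fields cut out by the $\rho_q$, $q \in \mathcal{Q}'$.

Let $\mathrm{Fr}$ be the Frobenius endomorphism of $E$ over $\F_{\ell}$. The endomorphism $\Phi=\psi_q(\phi_{\ell})\mathrm{Fr}-1$ of $E^{\mathcal{A}}$ does not depend on $q \in \mathcal{Q}$. By \eqref{Action}, it sends the reduction of $\mathbf{Q}_q+x$ at $v_{\ell}$ to that of the torsion point $\rho_q(\phi_{\ell})(x)-x$. This point is the translation part of the conjugate $x^{-1}\rho_q(\phi_{\ell})x$ in $\mathfrak{G}$. So if $\mathbf{Q}_q+x$ and $\mathbf{Q}_{q'}+x'$ have the same reduction, then $q \sim_{\ell} q'$. This forces $q=q'$, and then $x=x'$. In particular, $m=\#\Sigma$ equals $\#\mathcal{Q}'\#H_0$.

Moreover, $\Phi$ sends the reduction of $2^i(\mathbf{Q}_q+x)=2^i\mathbf{Q}_q$ to that of $2^ic_q(\phi_{\ell})$, which is constant. By the Hasse bound, the fibres of $\pm\mathrm{Fr}-1$ on $E$ have at most $\ell+1+2\sqrt{\ell} \leq 3\ell$ points. Hence condition (i) holds.

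The inertia group of $K$ at $v_{p_0}$ is generated by $\sigma_{p_0}$, so it has order $2$. Counting reductions at an arbitrary place above $p_0$ amounts to counting the reductions at $v_{p_0}$ of the points of $g\Sigma$, for a fixed $g \in G_{\Q}$. By \eqref{Action}, the point $g(\mathbf{Q}_q+x)$ has the same reduction as $\psi_q(g)\rho_q(g)(x)$. Here $\psi_q(g)$ takes at most two values as $q$ varies, and $\rho_q(g)(x)$ is the translation part of an element of $\Gamma$. There are thus at most $2\#\Gamma$ reductions. On the other hand, \eqref{Size n}, \eqref{Index} and Lemma \ref{Lemma structure}(d) give
\begin{equation*}
\frac{m}{2\#\Gamma} \geq \frac{2^{n/8}\#H}{2(\#\mathcal{M})^2\#\Gamma} \geq 2^{n/8-O(n/L)} \geq 2e^{n/20} \geq 2(n+1)^{\tau}.
\end{equation*}
Hence condition (ii) holds.

Finally, $\hat{h}(2^iQ_{aq})=4^{1-k}\hat{h}(P_{aq})$, so by \eqref{Small height} condition (iii) holds with $\beta=4L^{-5}\log Y$. We have $D \ll L^3\log L$, $i \ll L$ and $\log m \ll nL$. Lemma \ref{Lemma determinant} therefore yields
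\begin{equation*}
\frac{n}{L}\log Y \ll nL^3(\log L)\big(L^{-5}\log Y+L\big).
\end{equation*}
As $\log Y \geq (\log X)^{1/2}$, this is false for large $X$.
\end{proof}

\subsection{Prescribed Frobenius classes are rare}

\begin{lemma}
\label{Lemma rare}
Let $\mathcal{Q}' \subset \mathcal{Q}$ be such that $q \sim_{\ell} q'$ for all $q,q' \in \mathcal{Q}'$ and all $\ell \in \Lambda$. Then
\begin{equation*}
\sum_{q \in \mathcal{Q}'}\frac1{q} \leq 2^{-nt/4+O(nL)}.
\end{equation*}
\end{lemma}

\begin{proof}
The group $\Gamma/I$ acts on $W=I/2H'$ by conjugation. Through $\overline{\rho}$, the space $W$ becomes a $G_{\Q}$-module unramified outside $T$. It is generated as a module by the image $\overline{\sigma}$ of $\sigma$. Let $M$ be the field cut out by $\overline{\rho}$, so that $[M:\Q] \leq \#\mathfrak{G} \leq e^{O(nL)}$.

\emph{Step 1: the local conditions.} For $\ell \in \Lambda$, let $\mathcal{A}_{\ell}$ be the set of $a \in \mathcal{A}$ with $\chi_{aq}(\phi_{\ell})=1$. It does not depend on $q \in \mathcal{Q}$. The integers $aq$ are admissible, so
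\begin{equation}
\label{Sum A}
\sum_{\ell \in \Lambda}\#\mathcal{A}_{\ell} \geq n(t/4-\#T).
\end{equation}
Let $\pi_{\ell} : V \to E[N]^{\mathcal{A}_{\ell}}$ be the projection, and let $\lambda_{\ell}$ be the linear part of $\rho_q(\phi_{\ell})$. As $\phi_{\ell} \in G_F$, Lemmas \ref{Lemma F} and \ref{Lemma structure}(a) show that every $x \in H$ satisfies
\begin{equation}
\label{Local}
\pi_{\ell}(x-\lambda_{\ell}x)=\pi_{\ell}(x-\phi_{\ell}x) \in \pi_{\ell}(4H) \subset 2\pi_{\ell}(H').
\end{equation}
Let $W'_{\ell}$ be the kernel of the surjection $H'/2H' \to \pi_{\ell}(H')/2\pi_{\ell}(H')$, and let $W_{\ell}$ be the span of $W'_{\ell}$ and $(\phi_{\ell}-1)\overline{\sigma}$. Applying \eqref{Local} to $x \in H'$, we see that $W_{\ell} \supset (\phi_{\ell}-1)W$. By Lemma \ref{Lemma structure}(c), the group $\pi_{\ell}(H')$ contains a direct sum of $\#\mathcal{A}_{\ell}$ non-trivial $2$-groups. Its $2$-rank is thus at least $\#\mathcal{A}_{\ell}$, and Lemma \ref{Lemma structure}(b) gives
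\begin{equation}
\label{Codimension}
\dim(W/W_{\ell}) \geq \#\mathcal{A}_{\ell}.
\end{equation}

Let $U$ be the space provided by Lemma \ref{Lemma duality}. Since $\Gal(M/\Q)$ has $O(L)$ generators, the kernel $H^1(\Gal(M/\Q),W^{\ast})$ of restriction to $G_M$ has dimension $O(nL)$. By \eqref{Sum A} and \eqref{Codimension}, we can therefore find cocycles $w_1,\dots,w_u$ with classes in $U$, whose restrictions to $G_M$ are linearly independent, and with
\begin{equation*}
u \geq nt/4-O(nL).
\end{equation*}

\emph{Step 2: reciprocity.} Let $q,q' \in \mathcal{Q}'$ be distinct. The homomorphisms $\rho_q$ and $\rho_{q'}$ agree modulo $I$, so
\begin{equation*}
z(g)=\rho_q(g)\rho_{q'}(g)^{-1} \bmod 2H'
\end{equation*}
defines a cocycle with values in $W$. It is unramified outside $T \cup \{q,q'\}$, and $z(\sigma_q)=z(\sigma_{q'})=\overline{\sigma}$. For $\ell \in \Lambda$, the relation $q \sim_{\ell} q'$ shows that $\rho_q(\phi_{\ell})\rho_{q'}(\phi_{\ell})^{-1}$ is a translation $x-\lambda_{\ell}x$ with $x \in H$. This translation belongs to $I \cap V=H'$, so $z(\phi_{\ell}) \in W'_{\ell}$ by \eqref{Local}. We conclude from Lemma \ref{Lemma duality} that, for each $j$, the value
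\begin{equation*}
\xi_j=w_j(\phi_q)(\overline{\sigma})
\end{equation*}
is the same for all $q \in \mathcal{Q}'$. Note also that $\phi_q$ fixes $\overline{\sigma}$, because $\rho_q(\phi_q)$ normalizes the image $\{1,\sigma\}$ of the inertia group.

\emph{Step 3: the density of the Chebotarev condition.} Let $M'$ be the field cut out by the homomorphism
\begin{equation*}
G_{\Q} \to (W^{\ast})^u \rtimes (\Gamma/I), \qquad g \mapsto (w_1(g),\dots,w_u(g),\overline{\rho}(g)),
\end{equation*}
and let $G=\Gal(M'/\Q)$. The elements of $G$ have order at most $2[M:\Q]$. Let $C_0$ be the set of $g \in G$ which fix $\overline{\sigma}$ and satisfy $w_j(g)(\overline{\sigma})=\xi_j$ for all $j$. By Step 2, it contains $\phi_q$ for every $q \in \mathcal{Q}'$.

We claim that the $u$ characters $g \mapsto w_j(g)(\overline{\sigma})$ of $G_M$ are linearly independent. Indeed, if $w$ is a non-trivial combination of the $w_j$, then $w(G_M)$ is a non-zero $G_{\Q}$-submodule of $W^{\ast}$, and so it cannot annihilate the generator $\overline{\sigma}$. Now for $g' \in G_M$ and $g \in G_{\Q}$, we have
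\begin{equation*}
w_j(g'g)=w_j(g')+w_j(g), \qquad w_j(g'gg'^{-1})=w_j(g)+(1-g)w_j(g').
\end{equation*}
The first identity and the claim show that $\#C_0 \leq 2^{-u}\#G$. The second shows that $C_0$ is stable under conjugation by $\Gal(M'/M)$. So the union $C$ of the conjugates of $C_0$ satisfies
\begin{equation*}
\#C \leq [M:\Q]2^{-u}\#G.
\end{equation*}

\emph{Step 4: the size of $M'$.} The linear parts generate an additive subgroup of $\End(E[N])^{\mathcal{A}}$, which has at most $4n$ generators. An endomorphism of $W$ is determined by its restriction to $H'/2H'$ and its value at $\overline{\sigma}$. Hence the image of $\F_2[G_{\Q}]$ in $\End(W)$ has dimension at most $6n+1$, and the same is true for $W^{\ast}$.

The group $G$ is a quotient of $\mathcal{G}_{T \cup \Lambda}$, so it has $O(L^3)$ generators. All values of $(w_1,\dots,w_u)$ lie in the submodule of $(W^{\ast})^u$ generated by the values at these generators, which has dimension $O(nL^3)$. Thus $\log\#G \ll nL^3$. The discriminant bound \cite[Proposition 6]{Serre}
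\begin{equation*}
\log D_{M'} \leq \#G\Big(\log\#G+\sum_{p \in T \cup \Lambda}\log p\Big)
\end{equation*}
and \eqref{Size n} now give $\log\log 3D_{M'} \ll nL^3 \leq L^{-1}\log Y$. So Lemma \ref{Lemma Chebotarev} applies to $M'$, and we obtain
\begin{equation*}
\sum_{q \in \mathcal{Q}'}\frac1{q} \ll L[M:\Q]^22^{-u} \leq 2^{-nt/4+O(nL)}. \qedhere
\end{equation*}
\end{proof}

We can now finish the proof of Proposition \ref{Proposition}. By Lemma \ref{Lemma few}, the set $\mathcal{Q}$ is a union of at most $2^{nt/8}$ sets to which Lemma \ref{Lemma rare} applies. Summing over the types by means of \eqref{Types}, we get
\begin{equation*}
\sum_{q \in \mathcal{Q}_0}\frac1{q} \leq 2^{-nt/8+O(nL^2)}.
\end{equation*}
Since $t=\lfloor L^3 \rfloor$, this implies \eqref{Goal}. \qed

\section{Proofs of Theorems \ref{Theorem natural} and \ref{Theorem logarithmic}}

\subsection{Proof of Theorem \ref{Theorem natural}}

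We set
\begin{equation*}
\kappa=\varepsilon/5, \qquad Y=\exp((\log X)^{1-\kappa}), \qquad Z=\exp((\log X)^{\kappa}).
\end{equation*}
By a \emph{cell} we mean the set of primes in an interval $(x,x(1+1/L)]$, where $x=Z(1+1/L)^j$ for some integer $j \geq 0$. By the prime number theorem with its classical error term, such a cell has $\asymp x/(L\log x)$ elements.

Call $d \in \mathcal{S}(X)$ \emph{regular} if it is admissible and satisfies the following conditions:
\begin{itemize}
\item[(1)] $d$ has at most $2L$ prime factors;
\item[(2)] at least two of them exceed $2Y$;
\item[(3)] at least $(1-2\kappa)L+2$ of them exceed $Z$;
\item[(4)] no two of them lie in the same cell.
\end{itemize}
We bound the number of failures of (1), (2) and (3) by \eqref{Rankin}, with $z=2$, $z=1/2$ and $z=1-\kappa$ respectively. In each case we get $O(X(\log X)^{-c})$, the three values of $c$ being
\begin{equation*}
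2\log 2-1, \qquad \kappa/2, \qquad \kappa(1-\kappa)+(1-2\kappa)\log(1-\kappa) \geq \kappa^2/2.
\end{equation*}
The sum of $1/p$ over a cell is $O(1/(L\log Z))$, so (4) fails for $O(X/\log Z)$ integers. Together with Lemma \ref{Lemma admissible}, this shows that all but $O(X(\log X)^{-\kappa^2/2})$ elements of $\mathcal{S}(X)$ are regular.

Let $\mathcal{E}$ be the set of regular $d$ with $\log\eta_d(A,B) \leq (\log X)^{\vartheta-\varepsilon}$. The \emph{box} of a regular integer is the set of integers obtained from it on replacing each prime factor greater than $Z$ by an arbitrary prime of the same cell. Two boxes are equal or disjoint, and by (1) they all lie in $[1,e^2X]$. Since $\kappa^2/2=\varepsilon^2/50$, it suffices to show that $\mathcal{E}$ has density $O((\log X)^{-\kappa^2})$ in each box.

Let $\alpha=(1-\log 2)/\log(3/2)$. This number lies in $(0,1)$ and satisfies
\begin{equation*}
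(1-\alpha)\log 2+\alpha\log 3=1, \qquad \Big(\frac{1-\alpha}{2}+\frac{2\alpha}{3}\Big)\log 4=\vartheta-1.
\end{equation*}
Put $w_2=\lfloor (1-\alpha)(1-2\kappa)L \rfloor$, $w_3=\lfloor \alpha(1-2\kappa)L \rfloor$ and $w=w_2+w_3$.

Fix a box. By (2), its cells lie below $X$ and the two highest lie above $Y$. Let $\mathcal{P}_0$ be the highest. By (3), we can select cells $\mathcal{P}_1,\dots,\mathcal{P}_w$ of the box other than the two highest. Each element of the box is then uniquely of the form $mqp_1 \cdots p_w$, with $q \in \mathcal{P}_0$ and $p_j \in \mathcal{P}_j$, and $m$ has a prime factor $p_0>Y$.

Fix $m$, and fix subsets $\mathcal{D}_j \subset \mathcal{P}_j$ having two elements for $j \leq w_2$ and three elements for $j>w_2$. Put
\begin{equation*}
\mathcal{B}=\{mp_1 \cdots p_w : p_j \in \mathcal{D}_j\}.
\end{equation*}
The least common multiple $b$ of these integers has at most $6L$ prime factors, none of them in $\mathcal{P}_0$. Also
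\begin{equation*}
\#\mathcal{B}=2^{w_2}3^{w_3} \leq (\log X)^{1-2\kappa} \leq L^{-4}\log Y.
\end{equation*}
Let $\mu=w_2/2+2w_3/3$ and $k=\lfloor \mu-\kappa L \rfloor \geq 1$. Then
\begin{equation*}
4^k\log Y \gg (\log X)^{\vartheta-(2\vartheta-1+\log 4)\kappa}.
\end{equation*}
As $2\vartheta-1+\log 4<5$, the elements of $\mathcal{E}$ satisfy \eqref{Small height}.

To estimate $r_k(\mathcal{B})$, mark one prime in each $\mathcal{D}_j$. On $\mathcal{B}$, the functions $\mathbf{1}_{p \mid a}$ with $p \in \mathcal{D}_j$ add up to $1$, and those with $p \mid m$ are constant. In the definition of $r_k(\mathcal{B})$, we may therefore restrict $e$ to products of fewer than $k$ unmarked primes taken from distinct sets $\mathcal{D}_j$. These products correspond to the elements of $\mathcal{B}$ for which fewer than $k$ of the $p_j$ are unmarked. For a uniformly random element of $\mathcal{B}$, the number of unmarked $p_j$ is a sum of $w \leq L$ independent variables, and its mean is $\mu$. So \eqref{Hoeffding} gives
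\begin{equation*}
r_k(\mathcal{B}) \leq (\log X)^{-2\kappa^2}\#\mathcal{B}.
\end{equation*}

We have $\sum_{q \in \mathcal{P}_0}1/q \gg 1/(L\log X)$, and the primes of $\mathcal{P}_0$ have comparable sizes. By Proposition \ref{Proposition}, the proportion of them satisfying \eqref{Many} is $O(1/\log X)$. Hence
\begin{equation*}
\frac{\#\{(a,q) \in \mathcal{B} \times \mathcal{P}_0 : aq \in \mathcal{E}\}}{\#\mathcal{B}\,\#\mathcal{P}_0} \ll L^4(\log X)^{-2\kappa^2}+\frac1{\log X} \ll (\log X)^{-\kappa^2}.
\end{equation*}
The average of the left-hand side over all choices of $m$ and of the sets $\mathcal{D}_j$ is the density of $\mathcal{E}$ in the box. This proves Theorem \ref{Theorem natural}. \qed

\subsection{Proof of Theorem \ref{Theorem logarithmic}}

This time we set
\begin{equation*}
\kappa=\varepsilon/7, \qquad \gamma=\frac{1-3\kappa}{\log 4}, \qquad Y=\exp((\log X)^{1-\kappa}), \qquad Z=\exp((\log X)^{\gamma}),
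\end{equation*}
so that $Z<Y$. Let $\mathbf{d}$ be the random squarefree integer obtained by including each prime $p \leq X$ independently with probability $1/(p+1)$. For $d \in \mathcal{S}(X)$, we have
\begin{equation}
\label{Model}
\Prob(\mathbf{d}=d)=\frac1{d}\prod_{p \leq X}\Big(1+\frac1{p}\Big)^{-1} \asymp \frac1{d\log X}.
\end{equation}
The mean of $z^{\omega_{\mathcal{P}}(\mathbf{d})}$ is $\prod_{p \in \mathcal{P}}(1+(z-1)/(p+1))$. Taking $z=2$ and $z=1/2$ as before, we see that, with probability $1-O((\log X)^{-\kappa/2})$, the integer $\mathbf{d}$ has at most $2L$ prime factors, at least two of which exceed $Y$.

Let $\mathcal{E}$ be the set of admissible $d \in \mathcal{S}(X)$ which have these two properties and satisfy $\log\eta_d(A,B) \leq (\log X)^{2-\varepsilon}$. In view of \eqref{Model}, Lemma \ref{Lemma admissible} and the inequality $\kappa^2/5>\varepsilon^2/250$, it suffices to prove that
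\begin{equation}
\label{Goal log}
\Prob(\mathbf{d} \in \mathcal{E}) \ll (\log X)^{-\kappa^2/5}.
\end{equation}

Write $\mathbf{d}=\mathbf{e}\mathbf{m}$, where $\mathbf{e}$ collects the primes up to $Z$. We can generate $\mathbf{e}$ in two stages, independently of $\mathbf{m}$. First form $\mathbf{b}$ by including each prime $p \leq Z$ independently with probability $2/(p+1)$, and then let $\mathbf{e}$ be a uniformly random divisor of $\mathbf{b}$. The mean of $\omega(\mathbf{b})$ is $2\gamma L+O(1)$, and $2\gamma<3/2$. By \eqref{Hoeffding}, we have $|\omega(\mathbf{b})-2\gamma L| \leq \kappa L$ except with probability $O((\log X)^{-\kappa^2/5})$.

We may therefore condition on $\mathbf{b}=b_0$, where $w=\omega(b_0)$ satisfies $|w-2\gamma L| \leq \kappa L$. For a prime $q \in (Y,X]$ not dividing $m$, we have $\Prob(\mathbf{m}=mq)=\Prob(\mathbf{m}=m)/q$. Splitting off the largest prime factor of $\mathbf{m}$, we get
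\begin{equation}
\label{Conditional}
\Prob(\mathbf{d} \in \mathcal{E} \mid \mathbf{b}=b_0) \leq \sum_m \Prob(\mathbf{m}=m)\sum_{\substack{Y<q \leq X \\ q \nmid m}}\frac{\#\{e \mid b_0 : emq \in \mathcal{E}\}}{2^wq}.
\end{equation}
Here $m$ runs over the products of at most $2L$ distinct primes of $(Z,X]$, at least one of which exceeds $Y$.

For each such $m$, we apply Proposition \ref{Proposition} with
\begin{equation*}
b=b_0m, \qquad \mathcal{B}=\{em : e \mid b_0\}, \qquad k=\lfloor w/2-\kappa L \rfloor \geq 1.
\end{equation*}
We have $w \leq 2L$, $\omega(b) \leq 4L$ and $\#\mathcal{B}=2^w \leq (\log X)^{1-2\kappa} \leq L^{-4}\log Y$. Furthermore,
\begin{equation*}
4^k\log Y \gg (\log X)^{2-(4+3\log 2)\kappa},
\end{equation*}
and $4+3\log 2<7$, so \eqref{Small height} holds on $\mathcal{E}$. Lastly, \eqref{Hoeffding} gives
\begin{equation*}
r_k(\mathcal{B}) \leq \sum_{j<k}\binom{w}{j} \leq 2^w(\log X)^{-\kappa^2}.
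\end{equation*}
In the inner sum of \eqref{Conditional}, the primes satisfying \eqref{Many} thus contribute at most $(\log X)^{-3}$, and the others contribute $O(L^5(\log X)^{-\kappa^2})$. This gives \eqref{Goal log}, and Theorem \ref{Theorem logarithmic} follows. \qed

\end{document}
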